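\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exa}{Example}[section]
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\F{\mathscr F}\def\L{\mathscr L}\def\B{\mathscr B}\def\C{\mathscr C}
\def\PP{\mathscr P}\def\KK{\mathscr K}\def\TT{\mathscr T}
\def\EE{\mathscr E}\def\SS{\mathscr S}
\def\d{\mathrm d}\def\e{\mathrm e}\def\vv{\varepsilon}
\def\si{\sigma}\def\nn{\nabla}\def\pp{\partial}\def\LL{\Lambda}
\def\<{\langle}\def\>{\rangle}\def\dv{\operatorname{div}}
\def\bb{\mathbf b}\def\bs{\mathbf s}\def\dd{\mathbf d}
\allowdisplaybreaks

\title{\bf Bismut Formula for Singular McKean--Vlasov SDEs
with Distribution Dependent Noise}
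\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Bismut formula for the intrinsic derivative of McKean--Vlasov
SDEs whose noise depends on both position and distribution and is only
weakly differentiable in the position, and whose drift is locally
integrable and may contain a singular interaction. For $k>1$, the law of
the solution is $L$-differentiable on the $L^k$-Wasserstein space in
total variation norm, with no continuity assumption on the derivatives of
the coefficients. We also obtain the entropy-cost inequality with rate
$1/t$. Counterexamples show that $L$-differentiability fails for $k=1$,
and that our condition on the divergence of the diffusion matrix cannot be
dropped.
\end{abstract}

\section{Introduction and main results}

A Bismut formula \cite{B,EL} writes the derivative of a diffusion
semigroup as the expectation of the test function against a stochastic
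integral. For McKean--Vlasov SDEs one differentiates in the initial
distribution. This was done for regular coefficients in \cite{RW1,BRW}.
Wang \cite{W}, building on \cite{XXZZ}, treated a Sobolev noise and a
locally integrable drift. In \cite{W} neither of these depends on the
distribution, and $L$-differentiability needs uniformly continuous
derivatives of the remaining drift.

Later work went in two directions. For distribution free noise, Huang and
Wang \cite{HW1} allowed drifts with a half-Dini continuous extrinsic
derivative. Ren \cite{R} allowed singular convolution kernels under a
condition on their gradient; for a kernel of size $|x|^{-\beta}$,
$\beta<1$, it requires a factor $t^{\kappa}$ with $\kappa>\beta/2$.
For distribution dependent noise, there is a Bismut formula when the noise
does not depend on the position \cite{HW2}, one for the extrinsic
derivative \cite{MR}, and Malliavin integration by parts formulas for
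smooth coefficients \cite{CM}. See also \cite{CF} for parametrix estimates
with H\"older coefficients. The entropy-cost inequality for a noise
depending on position and distribution was proved in \cite{RW2,HRW1} for
Lipschitz noise and Dini continuous drift. For singular interactions with
distribution free noise it is studied in \cite{HRW2}.

Here we treat the full model, in which the Sobolev noise and the singular
drift both depend on the distribution. To our knowledge, neither the
Bismut formula nor the entropy-cost inequality was known in this setting.

\subsection{McKean--Vlasov SDE}

Fix $T>0$ and $k\in[1,\infty)$. Let $\PP_k$ be the space of probability
measures on $\R^d$ with finite $k$-th moment, equipped with the
Wasserstein distance $\W_k$. Put $\|\LL\|_{var}=\sup_{|f|\le1}|\LL(f)|$
for a signed measure $\LL$, and $p^*=p/(p-1)$. We study
\begin{equation}\label{E}
\d X_t=b_t(X_t,\L_{X_t})\,\d t+\si_t(X_t,\L_{X_t})\,\d W_t,\qquad t\in[0,T].
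\end{equation}
Here $W$ is an $m$-dimensional Brownian motion on
$(\Omega,\{\F_t\},\P)$, $\F_0$ is atomless, $\L_\xi$ is the law of $\xi$,
and $b,\si$ are measurable with values in $\R^d$ and $\R^d\otimes\R^m$.
Solutions are required to satisfy $\L_{X_\cdot}\in C([0,T];\PP_k)$ and
$\E\int_0^T|b_t(X_t,\L_{X_t})|\d t<\infty$. \emph{Well-posed} means strong
and weak existence and uniqueness for all initial laws in $\PP_k$. We then
write $P_t^*\mu=\L_{X_t}$ if $\L_{X_0}=\mu$, and
$P_tf(\mu)=(P_t^*\mu)(f)$ for $f$ in the class $\B_b$ of bounded
measurable functions on $\R^d$.

For random variables, let $\|\xi\|_j=(\E|\xi|^j)^{1/j}$ and
$\|\xi\|_{j|0}=(\E[|\xi|^j|\F_0])^{1/j}$. For functions, let
$\|f\|_{\tilde L^p}=\sup_z\|1_{B(z,1)}f\|_{L^p}$ and
\[
\|f\|_{\tilde L^p_q}=\sup_{z}\Big(\int_0^T\|1_{B(z,1)}f_t\|_{L^p}^q\d t\Big)^{\frac1q}
\ \le\ \|f\|_{(p,q)}=\Big(\int_0^T\|f_t\|_{\tilde L^p}^q\d t\Big)^{\frac1q}.
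\]
The exponents are taken from $\KK=\{(p,q)\in(2,\infty)^2:\ d/p+2/q<1\}$.
We write $a=\si\si^*$, $(\dv a)_i=\sum_j\pp_ja_{ij}$ and
$a:\nn^2=\sum_{i,j}a_{ij}\pp_i\pp_j$.

\subsection{Derivatives in $\PP_k$}

Following \cite{BRW,W}, a continuous function $g$ on $\PP_k$ is
\emph{intrinsically differentiable} at $\mu$ if
\[
D^I_\phi g(\mu)=\lim_{\vv\downarrow0}\vv^{-1}
\{g(\mu\circ(id+\vv\phi)^{-1})-g(\mu)\}
\]
exists and is a bounded linear functional of
$\phi\in L^k(\R^d\to\R^d;\mu)$. This functional is represented by some
$D^Ig(\mu)\in L^{k^*}(\mu)$. If the convergence is uniform over
$\|\phi\|_{L^k(\mu)}\le1$, then $g$ is \emph{$L$-differentiable} and we
write $D^Lg=D^Ig$.

Singular interactions are not differentiable in this sense, so we use a
larger class of coefficients. For $\xi\in L^k(\P)$, let $\TT_\xi$ be the
linear space of those $v\in L^k(\P)$ for which there is a finite signed
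measure $\LL_v$ with
\[
\LL_v(h)=\E\<\nn h(\xi),v\>,\qquad h\in C_c^\infty(\R^d).
\]

\begin{defn}
A function $g$ on $\R^d\times\PP_k$ belongs to $\EE_k$ if, for every
$\xi\in L^k(\P)$ with absolutely continuous law $\mu$, there is a linear
map $v\mapsto D_vg(\cdot,\mu)$ on $\TT_\xi$ such that
\[
\vv_n^{-1}\{g(\cdot,\L_{\xi+\vv_nv_n})-g(\cdot,\mu)\}\to D_vg(\cdot,\mu)
\quad\text{locally in Lebesgue measure}
\]
whenever $\vv_n\downarrow0$, $v_n\to v\in\TT_\xi$ weakly in $L^k(\P)$, and
$\vv_n^{-1}(\L_{\xi+\vv_nv_n}-\mu)\to\LL_v$ in variation.
\end{defn}

If each $g(x,\cdot)$ is $L$-differentiable, then $g\in\EE_k$ and
$D_vg(x,\mu)=\E\<D^Lg(x,\mu)(\xi),v\>$. Indeed, since $\mu$ is atomless,
the law of any pair $(\xi,v)$ is a $\W_k$-limit of laws of pairs
$(\xi,\phi(\xi))$. By continuity of $g(x,\cdot)$, the first order
expansion therefore holds for all increments $v$.

\subsection{Main results}

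Let $K\ge1$, $\alpha\in(0,1]$, $l\ge 1$, $(p_i,q_i)\in\KK$ for
$0\le i\le l$, and $\kappa\in L^{q_l}([0,T])$.

\begin{enumerate}
\item[(A1)] $K^{-1}I\le a\le KI$, and $a$ is uniformly continuous in $x$,
uniformly in $(t,\mu)$. Moreover $b=b^{(0)}+b^{(1)}$, where
$|b_t^{(1)}(0,\delta_0)|\le K$ and
\[
|b^{(1)}_t(x,\mu)-b_t^{(1)}(y,\nu)|\le K\{|x-y|+\W_k(\mu,\nu)\}.
\]
For each $\mu_\cdot\in C([0,T];\PP_k)$ we have
$\|b^{(0)}(\cdot,\mu_\cdot)\|_{(p_0,q_0)}\le K$, and the weak gradient of
$\si$ satisfies $\|\nn\si(\cdot,\mu_\cdot)\|\le\sum_{i=1}^lf_i$ for some
$f_i$ with $\|f_i\|_{(p_i,q_i)}\le K$. If $b^{(1)}=0$, these norms may be
replaced by those of $\tilde L^{p_i}_{q_i}$.

\item[(A2)] Let $\hat g=g_t(\cdot,\nu)-g_t(\cdot,\mu)$ for $g=b,\si,a$, and
$(\varrho_1,\varrho_0)=(\W_k(\mu,\nu),\|\mu-\nu\|_{var})$. Then
\begin{equation}\label{LIP}
\|\hat b\|_{\tilde L^{p_l}}+\|\dv\hat a\|_{\tilde L^{p_l}}
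\le\kappa_t(\varrho_1+\varrho_0),\qquad
\|\hat\si\|_\infty\le K(\varrho_1+\varrho_1^\alpha\varrho_0^{1-\alpha}).
\end{equation}

\item[(A3)] The entries of $b_t$ and $\si_t$ are in $\EE_k$, and
\eqref{LIP} also holds for $\hat g=D_vg_t(\cdot,\mu)$ and
$(\varrho_1,\varrho_0)=(\|v\|_k,\|\LL_v\|_{var})$. Here
$D_va=(D_v\si)\si^*+\si(D_v\si)^*$.
\end{enumerate}

Assumption $(H)$ of \cite{W} implies (A1)--(A3), by the remark above and
\cite[Lemma 3.1]{W}, with one proviso. A bounded $b^{(1)}$ can be moved
into $b^{(0)}$, but for unbounded $b^{(1)}$ we use $\|\cdot\|_{(p,q)}$
where \cite{W} uses $\tilde L^p_q$. Some such change is necessary: with
$\tilde L^p_q$ the variation estimate below is false
(Example \ref{X3}).

\begin{exa}
Let $p>d\vee2$, let $b^{(1)}$ be Lipschitz, and take
\[
b(x,\mu)=b^{(1)}(x)+\int B(x,y)\mu(\d y),\qquad
\si(x,\mu)=\int\Sigma(x,y)\mu(\d y).
\]
Suppose that $\Sigma$ is symmetric, bounded, uniformly positive definite
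and uniformly $\alpha$-H\"older in $y$, and that
$\sup_y\{\|B(\cdot,y)\|_{\tilde L^p}+\|\nn_x\Sigma(\cdot,y)\|_{\tilde L^p}\}<\infty$.
Then (A1)--(A3) hold, with $D_vb=\int B(\cdot,y)\LL_v(\d y)$ and likewise
for $\si$. The first bound in \eqref{LIP} follows from Minkowski's
inequality, and the second by mollifying $\Sigma(x,\cdot)$ at scale
$\varrho_1/\varrho_0$. This covers all bounded measurable $B$. For
$d\ge2$ it covers all kernels with $|B(x,y)|\le|x-y|^{-\beta}$,
$0<\beta<1$, with no derivative condition and no time factor.
\end{exa}

The first result extends \cite[Theorem 1.1]{W} and adds the entropy-cost
inequality.

\begin{thm}\label{T1}
Assume {\rm(A1)} and {\rm(A2)}. Then \eqref{E} is well-posed, and the
following hold.
\begin{enumerate}
\item[(1)] For each $j\ge1$ there is $c>0$ such that any two solutions
satisfy
\[
\Big\|\sup_{t\le T}|X_t-\tilde X_t|\Big\|_{j|0}
\le c\big(|X_0-\tilde X_0|+\|X_0-\tilde X_0\|_k\big).
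\]
\item[(2)] There is $c>0$ such that for $t\in(0,T]$ and $\mu,\nu\in\PP_k$,
\[
\|P_t^*\nu-P_t^*\mu\|_{var}\le\frac c{\sqrt t}\W_k(\mu,\nu),\qquad
\operatorname{Ent}(P_t^*\nu\,|\,P_t^*\mu)\le\frac ct\W_{k\vee2}(\mu,\nu)^2,
\]
where $\operatorname{Ent}$ is the relative entropy.
\end{enumerate}
\end{thm}

Fix a solution $X$ with $\L_{X_0}=\mu$. Put $\mu_s=P_s^*\mu$ and
$\zeta_s=(\si_s^*a_s^{-1})(\cdot,\mu_s)$. The \emph{decoupled SDE} is
\eqref{E} with the distribution frozen at $\mu_s$. Let $J_{r,s}v$ be the
derivative of its solution at time $s$ with respect to the value $X_r$ at
time $r$, in the direction $v$ (see Lemma \ref{L2}). For
$\eta\in L^k(\F_0)$, let $X^{\vv\eta}$ solve \eqref{E} from $X_0+\vv\eta$.

\begin{thm}\label{T2}
Assume {\rm(A1)--(A3)}. Let $\eta\in L^k(\F_0)$, $t\in(0,T]$ and
$f\in\B_b$.
\begin{enumerate}
\item[(1)] The limit $V=\lim_{\vv\downarrow0}(X^{\vv\eta}-X)/\vv$ exists in
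$L^k(\Omega\to C([0,T];\R^d))$, is linear in $\eta$, and satisfies
$\|\sup_s|V_s|\|_{j|0}\le c(j)(|\eta|+\|\eta\|_k)$ for all $j\ge1$.
Moreover $V_t\in\TT_{X_t}$, and
$\vv^{-1}(P_t^*\L_{X_0+\vv\eta}-P_t^*\mu)\to\LL_{V_t}$ in variation.

\item[(2)] For a.e.\ $s$, $\mu_s$ has a density $\rho_s\in W^{1,1}(\R^d)$.
With $\dot g_s=D_{V_s}g_s(\cdot,\mu_s)$, let
\[
F_s=\dot b_s-\tfrac12\dv\dot a_s-\tfrac12\dot a_s\nn\log\rho_s .
\]
For any $r\in(0,t)$ we have $\E\int_r^t|F_s(X_s)|^2\d s<\infty$, and for any
$\beta\in C^1([r,t])$ with $\beta_r=0$ and $\beta_t=1$,
\begin{equation}\label{BS}
\LL_{V_t}(f)=\E\Big[f(X_t)\int_r^t
\big\<\zeta_s(X_s)\{\beta_s'J_{r,s}V_r+F_s(X_s)\},\d W_s\big\>\Big].
\end{equation}
In particular, there is a formula that does not involve $\rho$:
\begin{equation}\label{BS2}
\LL_{V_t}(f)=\lim_{r\uparrow t}\E\Big[\frac{f(X_t)}{t-r}\int_r^t
\<\zeta_s(X_s)J_{r,s}V_r,\d W_s\>\Big].
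\end{equation}

\item[(3)] $P_tf$ is intrinsically differentiable on $\PP_k$, and
$D^I_\phi P_tf(\mu)=\LL_{V_t}(f)$ for $\eta=\phi(X_0)$. For each $p>1$
there is $c>0$, independent of $t,f,\mu$, such that
\begin{equation}\label{GR}
\|D^IP_tf(\mu)\|_{L^{k^*}(\mu)}\le\frac c{\sqrt t}
\Big\|\big(\E[|f(X_t)|^p|\F_0]\big)^{\frac1p}\Big\|_{k^*}.
\end{equation}
\end{enumerate}
\end{thm}

In the setting of \cite{W} we have $\dot a=0$ and $\dot b$ is bounded.
Letting $r\downarrow0$ in \eqref{BS} then gives the formula of
\cite[Theorem 1.2]{W}. The last result removes the uniform continuity
hypothesis from \cite[Theorem 1.3]{W} and strengthens its conclusion.

\begin{thm}\label{T3}
Assume {\rm(A1)--(A3)} and $k>1$. For each $t\in(0,T]$,
\[
\|P_t^*\L_{X_0+\eta}-P_t^*\mu-\LL_{V_t}\|_{var}=o(\|\eta\|_k)
\quad\text{as }\|\eta\|_k\to0.
\]
In particular, $P_tf$ is $L$-differentiable on $\PP_k$ for every
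$f\in\B_b$.
\end{thm}

A perturbation of the noise cannot be removed by Girsanov's theorem. We
transport the perturbation on $[0,r]$ along the flow. On $[r,t]$ we turn
it into the drift $F$ by integrating by parts against the density. The
latter idea is from Bogachev, R\"ockner and Shaposhnikov \cite{BRS}, and
was applied to McKean--Vlasov SDEs in \cite{RW2,HRW1}, where a Lipschitz
condition on $\dv a$ also appears. The new ingredients are a weighted,
scale invariant bound on $\nn\log\rho$ (Lemma \ref{L3}), an averaging
argument for the entropy, and a weak compactness argument that replaces
continuity of the derivatives. We do not treat the critical case
$d/p+2/q=1$, or the more singular kernels of \cite{HRW2}.

Section 2 concerns distribution free SDEs. The theorems are proved in
Sections 3 and 4, and Section 5 contains the counterexamples.

\section{Perturbations of singular SDEs}

Let $\C$ be the class of distribution free pairs $(b,\si)$ that satisfy
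(A1), except that $\sup_t|b^{(1)}_t(0)|$ need only be finite. Consider
\begin{equation}\label{E0}
\d X_s=b_s(X_s)\d s+\si_s(X_s)\d W_s,
\end{equation}
with generator $L_s=\frac12a_s:\nn^2+b_s\cdot\nn$ and semigroup $P_{s,t}$.
Put $\zeta=\si^*a^{-1}$ and $\SS=\R+C_c^\infty(\R^d)$. Constants $c$ depend
only on $d,m,k,T$, on the constants, exponents and modulus of continuity in
(A1) and (A2), and on the moment exponents $j,p$. All statements of this
section also hold with any initial time in place of $0$.

\subsection{Zvonkin's transform}

Let $\bar b$ be the spatial mollification of $b^{(1)}$ at scale $1$, and
let $\pp_t\theta_t=\bar b_t(\theta_t)$, $\theta_0=id$. Then
$|\bar b-b^{(1)}|\le K$, and the derivatives of $\theta_t$ and
$\theta_t^{-1}$ of orders $1,2,3$ are bounded by $c$. Write
$(f\circ\theta)_t=f_t\circ\theta_t$ and define
\[
[f]=\inf\Big\{\sum_{i=0}^l\|f_i\circ\theta\|_{\tilde L^{p_i}_{q_i}}:\
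|f|\le\sum_{i=0}^lf_i\Big\}.
\]
We have $[f]\le c\|f\|_{(p_i,q_i)}$ for each $i$, and
$[b^{(0)}]+[\nn\si]\le c$. Fix $\gamma>2$ with
$(2p_i/\gamma,2q_i/\gamma)\in\KK$ for all $i$, and set
$\delta=\min\{\frac12-\frac1\gamma,\frac\alpha2\}$.

\begin{lem}\label{L1}
For $(b,\si)\in\C$, equation \eqref{E0} is well-posed. There are
$\alpha_0\in(0,1)$ and an increasing function $\Psi$, both uniform over
$\C$, such that the following hold.
\begin{enumerate}
\item[(1)] $\E[\exp\int_0^T|f_s|^\gamma(X_s)\d s\,|\F_0]\le\Psi([f])$, and
\begin{equation}\label{KR}
\E\int_0^T|f_s|(X_s)\d s\le c\|f\|_{L^{d+3}([0,T]\times\R^d)}.
\end{equation}
In particular, $X_s$ has a density $\rho_s$ for a.e.\ $s$.
\item[(2)] There are diffeomorphisms $\Theta_s$ of $\R^d$ with
$\|\nn\Theta_s\|_{C^{\alpha_0}}+\|(\nn\Theta_s)^{-1}\|_\infty
+[\nn^2\Theta]\le c$, such that $\bb:=(\pp_s+L_s)\Theta$ satisfies
$\|\bb\|_\infty+\|\nn\bb\|_\infty\le c$.
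\item[(3)] Let $w_s=P_{s,t}f$. If $f\in\SS$, then $(\pp_s+L_s)w=0$ and
$\|\nn w\|_\infty+[\nn^2w]\le c\|f\|_{C^2}$. If $f\in\B_b$, then
$\|w_s\|_{C^{1+\alpha_0}}\le c\|f\|_\infty/(t-s)$.
\end{enumerate}
It\^o's formula applies to $\Theta$, and to smooth functions of $w$ when
$f\in\SS$, along the solution for any pair in $\C$ with the same $b^{(1)}$.
\end{lem}

\begin{proof}
The process $\theta_s^{-1}(X_s)$ has coefficients
$\{(\nn\theta^{-1})(b-\bar b)+\frac12a:\nn^2\theta^{-1}\}\circ\theta$ and
$\{(\nn\theta^{-1})\si\}\circ\theta$. These satisfy (A1) with $b^{(1)}=0$,
and all assertions transfer back under $\theta$. So let $b^{(1)}=0$.

In this case the following is known; see
\cite[Theorem 1.1 and Section 4]{XXZZ} and
\cite[Theorem 2.1 and its proof]{W}. The equation is well-posed. For
$(p,q)\in\KK$, $\E[\exp\int_0^Tf_s^2(X_s)\d s|\F_0]$ is bounded by an
increasing function of $\|f\|_{\tilde L^p_q}$. It\^o's formula holds for
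functions $u$ with $\nn u$ bounded and
$\pp_su,\nn^2u\in\tilde L^{p_0}_{q_0}$. Next, by
\cite[Theorem 3.1]{XXZZ} and Sobolev embedding, for $\lambda\ge1$ the
equation $(\pp_s+L_s-\lambda)u=h$, $u_t=0$, has a unique solution in this
class, and for some $\alpha_0,\alpha_1>0$,
\begin{equation}\label{PDE}
\lambda^{\alpha_1}\sup_s\|u_s\|_{C^{1+\alpha_0}}
+\|\nn^2u\|_{\tilde L^{p_0}_{q_0}}\le c\|h\|_{\tilde L^{p_0}_{q_0}}.
\end{equation}
The constant in that theorem is uniform over $\C$. So is the exponential
bound, which comes from the same theorem when $b=0$, and then from
Girsanov's theorem.

The exponential bound, applied to multiples of $|f_i|^{\gamma/2}$ and with
$p=q=d+3$, gives (1). For (2), take $t=T$, $h=-b$ and $\lambda$ so large
that $\|\nn u\|_\infty\le\frac12$. Put $\Theta=id+u$, so that
$\bb=\lambda u$. For (3), we may solve the equation with $\lambda=0$ after
multiplying by an exponential in time. Taking $h=-L_sf$, It\^o's formula
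gives $w=f+u$. Then $(t-s)w_s$ solves the equation with $h=-w$, which gives
the last bound for $f\in\SS$. This bound is preserved under bounded
pointwise limits, so it holds on $\B_b$.
\end{proof}

We record four consequences. First, H\"older's inequality gives
\begin{equation}\label{HO}
\Big\|\int_r^t\frac{|h_s|(X_s)}{\sqrt s}\d s
+\Big(\int_r^t|h_s|^2(X_s)\d s\Big)^{\frac12}\Big\|_{j|0}
\le c(t-r)^\delta[h].
\end{equation}
Second, if $\dot z_s=b^{(1)}_s(z_s)$ and $z_0=X_0$, then by Gronwall's and
the BDG inequality,
\begin{equation}\label{CR}
\Big\|\sup_{s\le t}|X_s-z_s|\Big\|_{j|0}\le c\sqrt t .
\end{equation}
Third, put $\bs=(\nn\Theta)\si$. By the maximal function estimates
\cite[Lemma 2.1]{XXZZ}, there is $H\ge1$ with $[H]\le c$ such that, for
a.e.\ $s$ and all $x,y$ outside a null set,
\begin{equation}\label{MX}
\begin{split}
&|\bb_s(x)-\bb_s(y)|+\|\bs_s(x)-\bs_s(y)\|\le|x-y|\{H_s(x)+H_s(y)\},\\
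&\|\nn\bb_s(x)\|+\|\nn\bs_s(x)\|\le H_s(x).
\end{split}
\end{equation}
Fourth, the theorems of Egorov and Lusin give the following.
\begin{enumerate}
\item[(C)] Suppose that $X^n\to X$ in $\d s\otimes\P$-measure, that all
these processes satisfy \eqref{KR} with the same $c$, and that $h^n\to h$
locally in measure. Then $h^n_s(X^n_s)\to h_s(X_s)$ in
$\d s\otimes\P$-measure.
\end{enumerate}

\subsection{Linearization}

A \emph{perturbation} is a triple $\pi=(\hat b,\hat\si,\hat a)$ with
$\hat a$ symmetric and $|\pi|_T<\infty$, where
\[
|\pi|_t=\big[1_{\{s\le t\}}\sqrt s\,(|\hat b_s|+|\dv\hat a_s|)\big]
+\operatorname*{ess\,sup}_{s\le t}s^{\frac{1-\alpha}2}
(\|\hat\si_s\|_\infty+\|\hat a_s\|_\infty).
\]
We say that $(\tilde b,\tilde\si)\in\C$ \emph{differs from $(b,\si)$ by}
$\pi$ if both pairs have the same $b^{(1)}$ and
$\pi=(\tilde b-b,\tilde\si-\si,\tilde a-a)$. The objects associated with
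$(\tilde b,\tilde\si)$ carry a tilde. Put
$g^\pi=(\nn\Theta)\hat b+\frac12\hat a:\nn^2\Theta$ and
$G^\pi=(\nn\Theta)\hat\si$. By It\^o's formula,
\begin{equation}\label{ZV}
\d\Theta_s(\tilde X_s)=(\bb_s+g_s^\pi)(\tilde X_s)\d s
+(\bs_s+G_s^\pi)(\tilde X_s)\d W_s.
\end{equation}
For any perturbation $\pi$ and any $\F_0$-measurable $\eta$, define
$V=V^{\eta,\pi}$ by the linear SDE
\begin{equation}\label{LE}
\begin{split}
&\d U_s=(\nn_{V_s}\bb_s+g^\pi_s)(X_s)\d s
+(\nn_{V_s}\bs_s+G_s^\pi)(X_s)\d W_s,\\
&U_s=\nn\Theta_s(X_s)V_s,\qquad V_0=\eta.
\end{split}
\end{equation}
We write $J_{r,s}v$ for the solution with $\pi=0$ that starts from $v$ at
time $r$. Estimates like the first one below appear in \cite{GL,HRW1}.

\begin{lem}\label{L2}
{\rm(1)} If $(\tilde b,\tilde\si)$ differs from $(b,\si)$ by $\pi$, then
\[
\Big\|\sup_{s\le t}|\tilde X_s-X_s|\Big\|_{j|0}
\le c(|\tilde X_0-X_0|+t^\delta|\pi|_t).
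\]
For any perturbation $\pi$,
$\|\sup_{s\le t}|V_s^{\eta,\pi}|\|_{j|0}\le c(|\eta|+t^\delta|\pi|_t)$.

{\rm(2)} Let $\vv_n\downarrow0$ and $\sup_n|\pi_n|_T<\infty$, and let
$\{\eta_n\}$ be uniformly integrable. Let $X^n$ start from
$X_0+\vv_n\eta_n$, with coefficients differing from $(b,\si)$ by
$\vv_n\pi_n$. Put $V^n=(X^n-X)/\vv_n$. Then $\{\sup_s|V_s^n|\}$ is
uniformly integrable, and along a subsequence $V^n_s$ converges weakly in
$L^1$ for every $s$.

{\rm(3)} If in addition $\pi_n$ converges locally in measure to a
perturbation $\pi$, then $\sup_s|V_s^n-V_s^{\eta_n,\pi}|\to0$ in $L^j$ for
each $j\ge1$ such that $\{|\eta_n|^j\}$ is uniformly integrable.
\end{lem}

\begin{proof}
(1) Suppose that $\d U=(A+g)\d s+(B+G)\d W$ with $|A|+\|B\|\le\chi|U|$,
where $\chi_s=c\{H_s(X_s)+H_s(\tilde X_s)\}$. For $j\ge2$ we claim that
\begin{equation}\label{SG}
\Big\|\sup_{s\le t}|U_s|\Big\|_{j|0}\le c\Big\||U_0|+\int_0^t|g|\d s
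+\Big(\int_0^t\|G\|^2\d s\Big)^{\frac12}\Big\|_{2j|0}.
\end{equation}
Let $\bar U_s=\exp(-\lambda\int_0^s\chi^2)U_s$. For large $\lambda$,
\[
\d|\bar U|^{2j}+\chi^2|\bar U|^{2j}\d s
\le c\big(|\bar U|^{2j-1}|g|+|\bar U|^{2j-2}\|G\|^2\big)\d s+\d M,
\]
where $M$ is a local martingale with
$\d\<M\>\le c|\bar U|^{2j}(\chi^2|\bar U|^{2j}+|\bar U|^{2j-2}\|G\|^2)\d s$.
After localization, take conditional expectations to bound
$\int\chi^2|\bar U|^{2j}\d s$. The BDG and Young inequalities then bound
$\|\sup|\bar U|\|_{2j|0}$ by the right side of \eqref{SG}. Since
$\int\chi^2$ has all exponential moments by Lemma \ref{L1}(1), the
Cauchy--Schwarz inequality gives \eqref{SG}. By \eqref{HO},
\begin{equation}\label{FO}
\Big\|\int_r^t|g_s^\pi|(\tilde X_s)\d s
+\Big(\int_r^t\|G^\pi_s\|^2(\tilde X_s)\d s\Big)^{\frac12}\Big\|_{j|0}
\le c(t-r)^\delta|\pi|_t,
\end{equation}
and the same holds for $X$. Now apply \eqref{SG} to
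$\Theta(\tilde X)-\Theta(X)$ and to \eqref{LE}, using \eqref{MX} and
\eqref{ZV}.

(2) By (1), $Z_n=\sup_s|V^n_s|$ satisfies
$\|Z_n\|_{2j|0}\le C(1+|\eta_n|)$ with $C$ independent of $n$. Hence
\[
\E[Z_n^j1_{\{Z_n>R\}}]\le C^j\E[(1+|\eta_n|)^j1_{\{|\eta_n|>N\}}]
+C^{2j}(1+N)^{2j}R^{-j}.
\]
So $\{Z_n^j\}$ is uniformly integrable whenever $\{|\eta_n|^j\}$ is. The
same applies to $\sup_s|V_s^{\eta_n,\pi}|$. Put
$U^n=\{\Theta(X^n)-\Theta(X)\}/\vv_n$ and
$\bar V^n=\nn\Theta(X)^{-1}U^n$. Then
\begin{equation}\label{VB}
|\bar V^n_s-V_s^n|\le c|V^n_s|(1\wedge|X_s^n-X_s|^{\alpha_0}),
\end{equation}
which tends to $0$ in $L^1$. By \eqref{HO}, \eqref{MX}, \eqref{ZV} and
\eqref{FO}, $\E|U^n_t-U^n_s|\le C|t-s|^\delta$. The Dunford--Pettis theorem
and a diagonal argument over rational times give a subsequence along which
$U^n_s$ converges weakly for all $s$. Then so does $V^n_s$.

(3) By \eqref{ZV}, $\bar V^n$ solves \eqref{LE} with the additional drift
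\[
\big\{\vv_n^{-1}(\bb_s(X^n_s)-\bb_s(X_s))-\nn_{\bar V_s^n}\bb_s(X_s)\big\}
+\big\{g_s^{\pi_n}(X_s^n)-g_s^\pi(X_s)\big\},
\]
and with an additional noise of the same form in $\bs$ and $G$.

In both cases the first bracket is at most $|V^n_s|R_s^n$, where
$R_s^n\le c\{H_s(X_s)+H_s(X_s^n)\}$ and $R^n\to0$ in measure. Indeed, for
a.e.\ $s$ the maps $\bb_s,\bs_s$ are in $W^{1,p}_{loc}$ with $p>d$, so they
are differentiable a.e., and $X_s$ has a density; also \eqref{VB} holds.
The second brackets tend to $0$ in measure by (C).

By Lemma \ref{L1}(1), $R^n$ and
$\sqrt s\{g_s^{\pi_n}(X^n_s)-g_s^\pi(X_s)\}$ are bounded in
$L^j(\Omega;L^\gamma(\d s))$ for all $j$. So they tend to $0$ in
$L^j(\Omega;L^{\gamma'}(\d s))$ for $2<\gamma'<\gamma$. The bracket in $G$
is dominated by $Cs^{(\alpha-1)/2}$. Hence \eqref{SG} and \eqref{VB} show
that $\sup_s|V_s^n-V_s^{\eta_n,\pi}|/(1+|\eta_n|)\to0$ in every $L^j$.
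Uniform integrability finishes the proof.
\end{proof}

The classical formula now follows as in \cite{EL}. Let $f\in\SS$,
$w_s=P_{s,t}f$ and $v\in L^1(\F_r)$. Start \eqref{E0} from $X_r+\vv v$ at
time $r$ and differentiate the Markov property in $\vv$. By
Lemma \ref{L2}(3),
$\E\<\nn w_r(X_r),v\>=\E\<\nn w_s(X_s),J_{r,s}v\>$ for $s\in[r,t]$.
Moreover,
\begin{equation}\label{MR}
f(X_t)=w_r(X_r)+\int_r^t\<(\si_s^*\nn w_s)(X_s),\d W_s\>.
\end{equation}
Multiply the previous identity by $\beta_s'$, integrate in $s$, and use
It\^o's isometry given $\F_r$. For $\beta$ as in Theorem \ref{T2} we get
\begin{equation}\label{B0}
\E\<\nn P_{r,t}f(X_r),v\>
=\E\Big[f(X_t)\int_r^t\beta_s'\<\zeta_s(X_s)J_{r,s}v,\d W_s\>\Big].
\end{equation}
This extends to $f\in\B_b$ by Lemma \ref{L1}(3). Taking $\beta$ affine and
$X_r,v$ deterministic gives
\begin{equation}\label{G0}
|\nn P_{r,t}f|\le c(t-r)^{-\frac12}(P_{r,t}|f|^p)^{\frac1p},\qquad p>1.
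\end{equation}

\subsection{The logarithmic gradient of the density}

Unweighted bounds on the Fisher information are classical; see
\cite[Chapter 7]{BKRS}. We need one that is weighted and uniform in the
initial law and the time scale.

\begin{lem}\label{L3}
Let $(b,\si)\in\C$. For a.e.\ $s$ we have $\rho_s\in W^{1,1}(\R^d)$ and
$\nn\rho_s=S_s\rho_s$, where
\begin{equation}\label{FI}
\E\int_{t/2}^t|S_s(X_s)|^2\d s\le c,\qquad t\in(0,T].
\end{equation}
If $X_0$ is deterministic, $p>1$, $f\in\SS$ and $\inf f>0$, then
\begin{equation}\label{WF}
\E\Big[f(X_t)\int_{t/2}^t|S_s(X_s)|^2\d s\Big]\le c\|f(X_t)\|_p .
\end{equation}
\end{lem}

\begin{proof}
(a) \emph{Scaling.} Let $X_0=x$, and let $z$ be as in \eqref{CR}. The
process $t^{-1/2}(X_{ts}-z_{ts})$, $s\in[0,1]$, has coefficients
\[
\sqrt t\{b_{ts}(z_{ts}+\sqrt ty)-b^{(1)}_{ts}(z_{ts})\},\qquad
\si_{ts}(z_{ts}+\sqrt ty).
\]
The norms in (A1) are multiplied by at most $ct^{(1-d/p_i-2/q_i)/2}$. So
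these coefficients satisfy (A1) uniformly in $(t,x)$. Since \eqref{WF} is
invariant under this change, we may assume that $t=1$, $x=0$ and
$|b_s^{(1)}(y)|\le K(1+|y|)$. Only laws are involved, so we may also take
$\si=\sqrt a$.

(b) \emph{Smooth coefficients.} Suppose that $b,\si\in C_b^\infty$. For
$s\ge\frac14$, $\rho_s$ is smooth with two-sided Gaussian bounds, and its
derivatives have Gaussian upper bounds. This justifies the following
computation. Put $B=b-\frac12\dv a$, $\ell_s=\log\rho_s$ and
$w_s=P_{s,1}f$. Since $\pp_s\rho=L_s^*\rho=\frac12\dv(a\nn\rho)-\dv(B\rho)$,
\[
(\pp_s-L_s^*)(\rho\log\rho)=-\tfrac12\rho\<aS,S\>-\rho\dv B .
\]
Together with $(\pp_s+L_s)w=0$, this gives
\[
\frac{\d}{\d s}\int w\rho\log\rho\,\d y
=\int\Big\{-\frac12w\<aS,S\>+w\<B,S\>+\<B,\nn w\>\Big\}\rho\,\d y.
\]
Integrate over $[r,1]$, where $r\in[\frac14,\frac12]$. The Markov property,
\eqref{MR} and Young's inequality give
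\begin{multline*}
\E\Big[f(X_1)\int_r^1|S_s|^2(X_s)\d s\Big]
\le c\,\E\Big[f(X_1)\Big\{\ell_r^+(X_r)+\ell_1^-(X_1)\\
+\int_r^1|B_s|^2(X_s)\d s
+\Big|\int_r^1\<(\zeta_sB_s)(X_s),\d W_s\>\Big|\Big\}\Big].
\end{multline*}
The last two terms in the braces are bounded in $L^{p^*}$ by \eqref{HO} and
\eqref{CR}. So is $\ell_1^-(X_1)$, because
$\E\,\e^{-\ell_1(X_1)-|X_1|}=\int\e^{-|y|}\d y$. Finally, \eqref{KR} and
duality give $\int_0^1\!\int\rho_s^{1+\epsilon}\d y\,\d s\le c$ for
$\epsilon=1/(d+2)$. So we can choose $r$ with
$\E\,\e^{\epsilon\ell_r(X_r)}\le c$, and then $\ell_r^+(X_r)$ is bounded in
$L^{p^*}$ too. This proves \eqref{WF}. By integration by parts and the
Cauchy--Schwarz inequality, every
$\varphi\in C_c^\infty((\frac12,1)\times\R^d;\R^d)$ satisfies
\begin{equation}\label{DU}
\Big|\E\int\dv\varphi_s(X_s)\d s\Big|^2
\le c\|f(X_1)\|_p\,\E\int\frac{|\varphi_s|^2}{w_s}(X_s)\d s .
\end{equation}

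(c) \emph{Approximation.} In general, compose $b^{(1)}$ with the projection
onto $B(0,n)$. Extend $(b,\si)$ by $(0,I)$ outside $[0,1]$, and mollify in
time and space. The resulting pairs satisfy (A1) uniformly and converge
locally in measure. From any starting point, the laws of their solutions
are tight. By Skorokhod's representation, (C) and Lemma \ref{L1}(1), every
limit solves the martingale problem for $L_s$. So the laws converge. The
corresponding functions $w^n_s$ converge to $w_s$ locally uniformly, since
they are equi-Lipschitz. Thus \eqref{DU} passes to the limit.

For $f=1$, the Riesz representation theorem now gives
$S\in L^2(\rho\,\d y\,\d s)$ with $\nn\rho=S\rho$. Letting $\varphi\to wS$
in this space in \eqref{DU} gives \eqref{WF}. For random $X_0$, condition
on $X_0$ and use Jensen's inequality to get
$|\E\int_{t/2}^t\dv\varphi_s(X_s)\d s|^2\le c\,\E\int_{t/2}^t|\varphi_s|^2(X_s)\d s$.
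This gives \eqref{FI} in the same way.
\end{proof}

\subsection{Comparison of laws}

For a perturbation $\pi$ put
$F^\pi=\hat b-\frac12\dv\hat a-\frac12\hat aS$, where $S$ belongs to $X$.
By \eqref{HO} and \eqref{FI}, for $t/2\le r<t$,
\begin{equation}\label{IB}
\begin{split}
I_{r,t}(\pi)&:=\Big(\E\int_r^t|F_s^\pi|^2(X_s)\d s\Big)^{\frac12}\\
&\le\frac{c|\pi|_t}{\sqrt t}\Big\{(t-r)^\delta
+t^\delta\Big(\E\int_r^t|S_s|^2(X_s)\d s\Big)^{\frac12}\Big\}
\le ct^{\delta-\frac12}|\pi|_t .
\end{split}
\end{equation}
If $\nn\varphi$ is bounded and $[\nn^2\varphi]<\infty$, then for $0<r<t$,
\begin{equation}\label{IP}
\E\int_r^t\Big\{\<\hat b,\nn\varphi\>+\frac12\hat a:\nn^2\varphi\Big\}(X_s)\d s
=\E\int_r^t\<F^\pi,\nn\varphi\>(X_s)\d s .
\end{equation}
To see this, put $p=\min_ip_i>d$. For a.e.\ $s$ the field
$\hat a_s\nn\varphi_s$ is bounded, and its divergence lies in $L^p_{loc}$
and, by \eqref{HO}, in $L^1(\rho_s\d y)$. Also
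$\rho_s\in W^{1,1}\subset L^{p^*}$. So we may integrate by parts after
mollifying and cutting off $\rho_s$.

\begin{lem}\label{L4}
Let $(\tilde b,\tilde\si)$ differ from $(b,\si)$ by $\pi$. Let $f\in\SS$ and
$\tilde w_s=\tilde P_{s,t}f$, and let $\Phi$ be smooth on
$[\inf f,\sup f]$. Then $s\mapsto\E\Phi(\tilde w_s(X_s))$ is locally
absolutely continuous on $(0,t]$, with derivative
\begin{equation}\label{PH}
\E\Big\{\frac12\Phi''(\tilde w)\<\tilde a\nn\tilde w,\nn\tilde w\>
-\Phi'(\tilde w)\<F^\pi,\nn\tilde w\>\Big\}(X_s).
\end{equation}
Consequently, for $0<r<t$,
\begin{equation}\label{DH}
\E f(\tilde X_t)-\E f(X_t)=\E[\tilde w_r(\tilde X_r)-\tilde w_r(X_r)]
+\E\int_r^t\<F^\pi,\nn\tilde w\>(X_s)\d s,
\end{equation}
and the last term is at most $c\|f\|_\infty I_{r,t}(\pi)$ in absolute
value. Moreover,
\begin{equation}\label{TV}
\sqrt t\,\|\L_{\tilde X_t}-\L_{X_t}\|_{var}
\le c\big(\|\tilde X_0-X_0\|_1+t^\delta|\pi|_t\big).
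\end{equation}
\end{lem}

\begin{proof}
We have $(\pp_s+\tilde L_s)\Phi(\tilde w)
=\frac12\Phi''(\tilde w)\<\tilde a\nn\tilde w,\nn\tilde w\>$. So It\^o's
formula and \eqref{IP} give \eqref{PH}, and $\Phi(u)=u$ gives \eqref{DH}.
Let $|f|\le1$, $I=I_{r,t}(\pi)$ and
$Q^2=\E\int_r^t|\nn\tilde w|^2(X_s)\d s$. Taking $\Phi(u)=u^2$ gives
$K^{-1}Q^2\le1+2IQ$, so $Q\le c(1+I)$. The last term of \eqref{DH} equals
$\E\tilde w_r(X_r)-\E f(X_t)$. Its absolute value is therefore at most
$\min\{2,cI(1+I)\}\le cI$. For \eqref{TV}, take $r=t/2$ and use \eqref{G0},
Lemma \ref{L2}(1) and \eqref{IB}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

For $\mu_\cdot,\nu_\cdot\in C([0,T];\PP_k)$ let
\[
\dd_t(\mu_\cdot,\nu_\cdot)
=\sup_{s\le t}\big\{\W_k(\mu_s,\nu_s)+\sqrt s\,\|\mu_s-\nu_s\|_{var}\big\}.
\]
Let $X$ and $\tilde X$ solve \eqref{E0} with the coefficients frozen at
$\mu_\cdot$ and $\nu_\cdot$ respectively. We claim that
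\begin{equation}\label{KEY}
\begin{split}
&\Big\|\sup_{s\le t}|\tilde X_s-X_s|\Big\|_{j|0}
\le c\big(|\tilde X_0-X_0|+t^\delta\dd_t(\mu_\cdot,\nu_\cdot)\big),\\
&\sqrt t\,\|\L_{\tilde X_t}-\L_{X_t}\|_{var}
\le c\big(\|\tilde X_0-X_0\|_k+t^\delta\dd_t(\mu_\cdot,\nu_\cdot)\big).
\end{split}
\end{equation}
If $\dd_t\le1$, then $b^{(1)}_s(\cdot,\nu_s)-b_s^{(1)}(\cdot,\mu_s)$ is
bounded by $K$ on $[0,t]$, and we move it into $b^{(0)}$. After enlarging
$K$, the two pairs differ by a perturbation $\pi$, and (A2) gives
$|\pi|_t\le c\,\dd_t$. So \eqref{KEY} follows from Lemma \ref{L2}(1) and
\eqref{TV}. If $\dd_t>1$, the second line is trivial, since
$\sqrt t\le ct^\delta$. The first then follows from \eqref{CR}, because the
two ODE solutions satisfy $|\tilde z_s-z_s|\le c(|\tilde X_0-X_0|+t\dd_t)$.

\begin{proof}[Proof of well-posedness, of {\rm(1)}, and of the variation estimate]
The space of flows in $C([0,t_0];\PP_k)$ starting at $\L_{X_0}$ is complete
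under $\dd_{t_0}$. By \eqref{KEY}, there is $t_0>0$, independent of $X_0$,
for which $\mu_\cdot\mapsto\L_{X_\cdot}$ is a contraction with constant
$\frac12$. This map depends only on $\L_{X_0}$, and \eqref{E0} is
well-posed. Hence \eqref{E} is well-posed on $[0,t_0]$. For two solutions
of \eqref{E}, \eqref{KEY} gives
$\dd_{t_0}(\L_{X_\cdot},\L_{\tilde X_\cdot})\le c\|\tilde X_0-X_0\|_k$, and
then $\sup_{s\le t_0}\|\tilde X_s-X_s\|_k\le c\|\tilde X_0-X_0\|_k$.

The argument applies from any initial time with the same $t_0$. Iterating
it gives well-posedness on $[0,T]$ and
\begin{equation}\label{DT}
\dd_T(\L_{X_\cdot},\L_{\tilde X_\cdot})\le c\|\tilde X_0-X_0\|_k .
\end{equation}
(For the variation distance at $t>t_0$, start from $t-t_0$.) An optimal
coupling now gives the first inequality in (2). Substituting \eqref{DT}
into \eqref{KEY} gives (1).
\end{proof}

\begin{proof}[Proof of the entropy-cost inequality]
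We may assume $N:=\W_{k\vee2}(\mu,\nu)<\infty$. Choose $X_0,\eta$ with
$\L_{X_0}=\mu$, $\L_{X_0+\eta}=\nu$ and $\|\eta\|_{k\vee2}=N$. For
$\tau\in[0,1]$, let $X^\tau$ solve \eqref{E} from $X_0+\tau\eta$. Let
$f\in\SS$ with $\inf f>0$, and let $w_s=P_{s,t}f$ for the coefficients
frozen at $P_s^*\mu$. On $[t/2,t]\times[0,1]$ define the continuous
functions
\[
h(s,\tau)=\E\log w_s(X_s^\tau),\qquad Q(s,\tau)=\|\nn\log w_s(X_s^\tau)\|_2 .
\]

By (1), $\|X^{\tau'}_s-X_s^\tau\|_2\le cN|\tau'-\tau|$. Since
$\nn\log w_s$ is bounded and continuous, $h$ is Lipschitz in $\tau$ and
$|\pp_\tau h|\le cNQ$.

Next apply \eqref{PH} with $\Phi=\log$, the process $X^\tau$ and the
function $w$. This identity involves no constants, so we may absorb the
bounded difference of the two drifts $b^{(1)}$ whatever its size. By (A2)
and \eqref{DT}, the perturbation satisfies $|\pi|_t\le cN$. The bound
\eqref{IB} uses only the coefficients of $X^\tau$. With Young's inequality
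we obtain
\[
\pp_sh\le E-\frac{Q^2}{4K},\qquad
\int_{t/2}^tE(s,\tau)\d s\le\frac{cN^2}t\quad\text{for every }\tau,
\]
where $E:=(\pp_sh+Q^2/(4K))^+$.

These bounds also show that $h$ is in $W^{1,1}$ of the rectangle. As $h$
is continuous, for a.e.\ $u\in[t/2,3t/4]$ it is absolutely continuous along
the segment $\tau\mapsto(u+\tau t/4,\tau)$. Its derivative there is
\[
\frac t4\pp_sh+\pp_\tau h\le\frac t4E-\frac{tQ^2}{16K}+cNQ
\le\frac t4E+\frac{cN^2}t .
\]
Follow this segment, and then the line $\tau=1$ up to time $t$. This gives
\[
h(t,1)\le h(u,0)+\frac t4\int_0^1E\Big(u+\frac{\tau t}4,\tau\Big)\d\tau
+\frac{cN^2}t.
\]
By Jensen's inequality, $h(u,0)\le\log P_tf(\mu)$. Averaging over
$u\in[t/2,3t/4]$, we conclude that
\[
P_t(\log f)(\nu)\le\log P_tf(\mu)+\frac{cN^2}t.
\]
The variational formula for the relative entropy finishes the proof.
\end{proof}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

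We apply Section 2 to the coefficients frozen at $\mu_s=\L_{X_s}$.

\subsection{The linearized system}

We call a process $V$ a \emph{tangent process} for $\eta\in L^k(\F_0)$ if
it has the following properties. First, $V_s\in\TT_{X_s}$ for $s>0$, and
\[
\dd_t(V):=\sup_{0<s\le t}\big\{\|V_s\|_k+\sqrt s\,\|\LL_{V_s}\|_{var}\big\}
\]
is finite for $t=T$. Second, the triple
$\pi_s=(D_{V_s}b_s,D_{V_s}\si_s,D_{V_s}a_s)(\cdot,\mu_s)$, defined for
a.e.\ $s$, has a jointly measurable version. Third, $V=V^{\eta,\pi}$, and
for $0<r<t\le T$, $f\in\SS$ and $w_s=P_{s,t}f$,
\begin{equation}\label{SY}
\LL_{V_t}(f)=\E\<\nn w_r(X_r),V_r\>+\E\int_r^t\<F^\pi,\nn w\>(X_s)\d s .
\end{equation}
Note that (A3) gives $|\pi|_t\le c\,\dd_t(V)$.

\begin{prp}\label{P}
For each $\eta\in L^k(\F_0)$ there is a unique tangent process $V$, and it
is linear in $\eta$. Let $\vv_n\downarrow0$, let $\eta_n\to\eta$ weakly in
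$L^k(\F_0)$, and let $X^n$ solve \eqref{E} from $X_0+\vv_n\eta_n$. Then
\[
\LL_t^n:=\vv_n^{-1}(\L_{X_t^n}-\mu_t)\to\LL_{V_t}
\quad\text{in variation},\qquad t\in(0,T].
\]
If $\eta_n=\eta$ for all $n$, then also
$\|\sup_s|\vv_n^{-1}(X^n_s-X_s)-V_s|\|_k\to0$.
\end{prp}

\begin{proof}
(a) \emph{Uniqueness.} The conditions on a tangent process are linear in
$(\eta,V)$, so it suffices to consider $\eta=0$. By \eqref{MR},
$\E\int_r^t|\nn w|^2(X_s)\d s\le c\|f\|_\infty^2$. Use this in \eqref{SY}
with $r=t/2$, together with \eqref{G0}, \eqref{IB} and Lemma \ref{L2}(1).
We obtain $\dd_t(V)\le ct^\delta\dd_t(V)$. Hence $V=0$ on an interval
$[0,t_1]$ whose length depends only on $c$. Repeating the argument from
$t_1,2t_1,\dots$ gives $V=0$.

It remains to show that every subsequence has a further subsequence along
which the stated limits hold with some tangent process.

(b) \emph{Compactness.} A weakly convergent sequence in $L^k$ is bounded
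and uniformly integrable, also when $k=1$. By \eqref{DT} and the argument
for \eqref{KEY}, for large $n$ the frozen coefficients of $X^n$ differ from
those of $X$ by $\vv_n\pi_n$, with $\sup_n|\pi_n|_T<\infty$. The processes
$V^n=(X^n-X)/\vv_n$ are bounded in $L^k$. By Lemma \ref{L2}(2), we may
assume that $V_s^n\to V_s$ weakly in $L^k$ for every $s$.

(c) \emph{Convergence in variation.} Fix $t>0$. Let $f\in\SS$ with
$|f|\le1$, and put $w^n_s=P^n_{s,t}f$, where $P^n$ is the semigroup of the
frozen coefficients of $X^n$. By \eqref{DH},
\begin{equation}\label{SN}
\LL_t^n(f)=\vv_n^{-1}\E[w_r^n(X_r^n)-w_r^n(X_r)]
+\E\int_r^t\<F^{\pi_n},\nn w^n\>(X_s)\d s .
\end{equation}
By Lemma \ref{L4}, the last term is bounded by $cI_{r,t}(\pi_n)$. By
\eqref{IB}, this tends to $0$ as $r\uparrow t$, uniformly in $n$ and $f$.
Here it matters that $S$ belongs to the fixed solution $X$.

Now fix $r\in(0,t)$. Applying \eqref{KEY} from time $r$ with a common
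starting point gives $\|w_r^n-w_r\|_\infty\to0$, uniformly in $f$.
Interpolating with the $C^{1+\alpha_0}$ bound of Lemma \ref{L1}(3), we get
\begin{equation}\label{GW}
\sup_f\|\nn w_r^n-\nn w_r\|_\infty\to0 .
\end{equation}
Since $\{V_r^n\}$ is uniformly integrable, the first term of \eqref{SN}
equals $\E\<\nn w_r(X_r),V_r^n\>+o(1)$, uniformly in $f$. As $f$ varies,
the functions $\nn w_r$ are bounded and relatively compact for locally
uniform convergence. So this term converges to $\E\<\nn w_r(X_r),V_r\>$,
uniformly in $f$.

It follows that $\{\LL_t^n\}$ is a Cauchy sequence in variation. For
$h\in C_c^\infty$ we have $\LL^n_t(h)\to\E\<\nn h(X_t),V_t\>$. Thus
$V_t\in\TT_{X_t}$ and $\LL_t^n\to\LL_{V_t}$. By \eqref{DT} and
Theorem \ref{T1}(1), $\dd_T(V)<\infty$.

(d) \emph{Identification.} For a.e.\ $s$, $\mu_s$ is absolutely
continuous. By (b), (c) and (A3), $\pi_n\to\pi$ locally in measure, first
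for a.e.\ $s$ and hence jointly in $(s,x)$. In particular $\pi$ has a
measurable version. By Lemma \ref{L2}(3), $V_s^n-V_s^{\eta_n,\pi}\to0$ in
$L^1$. The map $\eta\mapsto V_s^{\eta,\pi}$ is affine and continuous on
$L^k$, hence weakly continuous. So $V=V^{\eta,\pi}$. If $\eta_n=\eta$,
Lemma \ref{L2}(3) with $j=k$ also gives the last assertion.

Finally we pass to the limit in \eqref{SN}. Write
$\pi_n=(\hat b_n,\hat\si_n,\hat a_n)$, and let
$\mathcal H=L^2([r,t]\times\R^d,\rho_s(y)\d y\,\d s)$. On $[r,t]$ the
$\hat a_n$ converge boundedly in measure, so $\hat a_nS$ converges in
$\mathcal H$. The sequences $\hat b_n$ and $\dv\hat a_n$ are bounded in
$L^2_{loc}$ and converge as distributions, hence weakly in $L^2_{loc}$.
They are also bounded in $\mathcal H$, and compactly supported functions
$\varphi$ with $\varphi$ and $\varphi\rho$ bounded are dense in
$\mathcal H$. Therefore $F^{\pi_n}\to F^\pi$ weakly in $\mathcal H$. For
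fixed $f\in\SS$, \eqref{GW} and Lemma \ref{L1}(3) give $\nn w^n\to\nn w$
strongly in $\mathcal H$. This proves \eqref{SY}.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Assertion (1) follows from Proposition \ref{P} and Theorem \ref{T1}(1).
Together with \eqref{DT}, they also give $|\pi|_T\le c\|\eta\|_k$.

For (2), note that $F=F^\pi$. It is square integrable by Lemma \ref{L3} and
\eqref{IB}. For $f\in\SS$, we get \eqref{BS} from \eqref{SY} by applying
\eqref{B0} to the first term, and \eqref{MR} with It\^o's isometry to the
second. Both sides of \eqref{BS} are integrals of $f$ against finite signed
measures, so it holds on $\B_b$. Since $I_{r,t}(\pi)\to0$ as $r\uparrow t$,
\eqref{BS2} follows.

For (3), let $f\in\SS$ with $\inf f>0$. Put $r=t/2$ and
$N=(P_{0,t}f^p)^{1/p}$, so that $N(X_0)=\|f(X_t)\|_{p|0}$. By \eqref{G0},
H\"older's inequality and (1),
\[
\E\big[|\nn w_r(X_r)|\,|V_r|\,\big|\F_0\big]
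\le ct^{-\frac12}N(X_0)(|\eta|+\|\eta\|_k).
\]
Keep $\pi$ and the frozen coefficients fixed. By \eqref{IP}, the second
term of \eqref{SY} is the $\mu(\d x)$-average of the same expression for
the decoupled SDE started at $x$, with $S$ now belonging to that solution.
Denote expectations for this solution by $\E^x$. By the Markov property,
\eqref{HO} and \eqref{WF},
\[
\E^x\int_r^t(w|F^\pi|^2)(X_s)\d s
=\E^x\Big[f(X_t)\int_r^t|F_s^\pi|^2(X_s)\d s\Big]
\le\frac ct\|\eta\|_k^2N(x).
\]
We also have
\[
\E^x\int_r^t\frac{|\nn w|^2}w(X_s)\d s\le cN(x).
\]
Indeed, by homogeneity we may assume $N(x)=1$. Then use \eqref{PH} with the
zero perturbation and $\Phi(u)=u\log u$, noting that
$-1\le\Phi(u)\le u^p/(p-1)$. The Cauchy--Schwarz inequality now gives
\[
|\LL_{V_t}(f)|\le ct^{-\frac12}\,
\E\big[\|f(X_t)\|_{p|0}\,(|\eta|+\|\eta\|_k)\big].
\]
This extends to nonnegative $f\in\B_b$ by bounded approximation
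$(\mu_t+|\LL_{V_t}|)$-a.e., and to all $f\in\B_b$ by writing $f=f^+-f^-$.
Take $\eta=\phi(X_0)$. H\"older's inequality and duality give
\eqref{GR}. \qed

\subsection{Proof of Theorem \ref{T3}}

Write $\Gamma(\eta)=\LL_{V_t}$ for the derivative in the direction $\eta$,
and $\Gamma_\vv(\eta)=\vv^{-1}(P_t^*\L_{X_0+\vv\eta}-\mu_t)$. If the
theorem fails, there are $\vv_n\downarrow0$ and $\eta_n$ with
$\|\eta_n\|_k=1$ and
\[
\inf_n\|\Gamma_{\vv_n}(\eta_n)-\Gamma(\eta_n)\|_{var}>0.
\]
Since $k>1$, we may assume that $\eta_n\to\eta$ weakly. By
Theorem \ref{T2}(1), choose $\vv_n'\downarrow0$ with
$\|\Gamma_{\vv_n'}(\eta_n)-\Gamma(\eta_n)\|_{var}\le1/n$. By
Proposition \ref{P}, both $\Gamma_{\vv_n}(\eta_n)$ and
$\Gamma_{\vv_n'}(\eta_n)$ converge to $\Gamma(\eta)$. This is a
contradiction. \qed

\section{Counterexamples}

\begin{exa}[Theorem \ref{T3} fails for $k=1$]
Let $b=0$ and $\si=I$, and let $f\in\B_b$ not be a.e.\ constant. Then
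$P_tf(\mu)=\mu(h)$, where $h=\e^{t\Delta/2}f$ is smooth, bounded and not
constant, hence not affine. Let $\mu\in\PP_1$ be atomless and let $x$ be in
its support. Choose $z$ with $h(x+z)-h(x)\ne\<\nn h(x),z\>$. For
$\phi_n=z1_{B(x,1/n)}$ we have $\|\phi_n\|_{L^1(\mu)}\to0$, but
\[
\frac{\mu\big(h\circ(id+\phi_n)-h-\<\nn h,\phi_n\>\big)}{\|\phi_n\|_{L^1(\mu)}}
\to\frac{h(x+z)-h(x)-\<\nn h(x),z\>}{|z|}\ne0 .
\]
So $P_tf$ is not $L$-differentiable at any atomless $\mu\in\PP_1$.
\end{exa}

\begin{exa}[The condition on $\dv a$ cannot be dropped]
Let $d=m=T=1$ and $b=0$. For $n\ge1$ put $\lambda_n=2^n$ and
$I_n=[1-2\lambda_n^{-2},1-\lambda_n^{-2})$. Let $\si=\sqrt a$, where
\[
a_t(x,\mu)=1+\sum_{n\ge1}\frac{1_{I_n}(t)}{2\lambda_n}
\sin\big(\lambda_n\mu(id)\big)\cos(\lambda_nx).
\]
Then $\si$ is bounded, uniformly positive, and smooth in $(x,\mu(id))$ with
bounded first derivatives. Conditions (A1)--(A3) hold, except that the
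bound on $\dv\hat a$ needs $\kappa=\sum_n\lambda_n1_{I_n}$, up to a
constant. This function is in $L^q$ exactly when $q<2$.

The mean is conserved, so the solution $X^\vv$ from $\delta_\vv$ has mean
$\vv$, and $X^0=W$. Let
$\Gamma_\vv=(P_1^*\delta_\vv-P_1^*\delta_0)/\vv$ and
$f_N(x)=\cos(\lambda_Nx)$. Apply It\^o's formula to
$\e^{-\lambda_N^2(1-s)/2}f_N(X_s^\vv)$. Dominated convergence gives
\[
\lim_{\vv\downarrow0}\Gamma_\vv(f_N)
=-\frac14\sum_n\int_{I_n}\lambda_N^2\e^{-\lambda_N^2(1-s)/2}\,
\E[f_n(W_s)f_N(W_s)]\d s\le-\frac1{8\e},
\]
since all the expectations are nonnegative, and the one with $n=N$ is at
least $\frac12$. The measures $\Gamma_\vv$ are absolutely continuous,
because $\si$ is Lipschitz and nondegenerate. Suppose that $\Gamma_\vv(f)$
converged for every $f\in\B_b$. By the Vitali--Hahn--Saks theorem, the
limit would have a density in $L^1$. This contradicts the
Riemann--Lebesgue lemma. So for some $f\in\B_b$, the derivative
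$D^I_\phi P_1f(\delta_0)$ with $\phi\equiv1$ does not exist.
\end{exa}

\begin{exa}[The norm in (A1)]\label{X3}
Let $d=m=T=1$, $\si=1$, $b^{(1)}(y)=y$ and $(p,q)\in\KK$. Put $x_n=10^n$,
$N_n=x_n^{1/q}$ and
\[
b_t^{(0)}(y)=\sum_{n\ge1}N_n\operatorname{sgn}(y-\e^tx_n)
1_{\{|y-\e^tx_n|\le1\}}.
\]
A fixed unit ball meets the support of at most one term, say the $n$-th,
and does so for a time at most $4/x_n$. Hence $b^{(0)}\in\tilde L^p_q$, and
$(H)$ of \cite{W} holds.

Start from $x_n\pm N_n^{-1/2}$, and write $N=N_n$ and $Z_t=X_t-\e^tx_n$.
As long as $|Z|\le x_n/2$,
\[
\d Z=\big(Z+N\operatorname{sgn}(Z)1_{\{|Z|\le1\}}\big)\d t+\d W.
\]
Gronwall's inequality, applied from the last visit to $[-1,1]$, gives
$|Z|\le c(1+\sup|W|)$ during this period. So the period covers $[0,1]$ with
probability tending to $1$. The generator of $Z$ applied to $\e^{-N|z|}$ is
at most $N^2\e^{-N}$ for $z\ne0$. So $Z$ hits $0$ during the period with
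probability at most $\e^{-\sqrt N}+N^2\e^{-N}$. Therefore the variation
distance between the two laws at time $1$ tends to $2$, while the distance
between the starting points tends to $0$. Thus the variation estimate in
Theorem \ref{T1}(2), and in \cite[Theorem 1.1(3)]{W}, fails if
$\tilde L^p_q$ is used together with an unbounded $b^{(1)}$.
\end{exa}

\end{document}
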